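# Asymptotically optimal architecture-aware ZX polynomial synthesis by partitioning the qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Architecture-aware synthesis turns a sequence of phase gadgets into a circuit that respects the coupling graph of a device. The recursive algorithm of Winderl, Huang and Mendl does this heuristically. We give a deterministic algorithm with a better runtime bound, which partitions the qubits instead of the gadget list. Its worst-case CNOT count is optimal up to a constant factor among ancilla-free circuits built from Clifford gates and one rotation per gadget. On the line and the circle the factor is absolute, for any number of legs and commuting layers. For a bounded number of legs, optimality extends to all architectures with uniform doubling growth. For example, $n$ gadgets with at most $k$ legs on $q$ qubits, in layers of average size $q\le m=O(q^k)$, cost $\Theta\big(n\,(q^k/m)^{1/(D(k-1))}\big)$ CNOTs on a $D$-dimensional grid. This improves earlier guarantees by up to a polynomial factor. We also determine the order of the optimal count for random ZX polynomials and for MaxCut circuits.

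## I. Introduction

On many quantum processors, two-qubit gates are the main source of error and are available only between neighboring qubits. Variational circuits and product formulas are naturally written as sequences of phase gadgets, and architecture-aware synthesis compiles such a sequence directly onto the coupling graph.

Nash et al. [4], Meijer-van de Griend and Duncan [3], and Vandaele et al. [5] developed such methods for Z gadgets. Gogioso and Yeung [2] treated mixed ZX polynomials by simulated annealing in PauliOpt. Winderl et al. [1] replaced annealing by a greedy search and a recursive splitting of the gadget list. For $n$ gadgets on $q$ qubits, their faster variant runs in time $O(q^4n\log n+qn^2)$, and it removed about 30% of the CNOTs from random instances on square grids. Other methods carry a Clifford frame through the polynomial [6]–[8], solve small blocks exactly [9], or route commuting gates on grids [13].

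To our knowledge, two general guarantees are available for gadgets with a bounded number $k$ of legs. Synthesis along a Steiner tree costs $O(\operatorname{diam}G)$ CNOTs per gadget on an architecture $G$. The swap networks of O'Gorman et al. [10] and the Parity Twine networks of Dreier et al. [11] cost $O(q^k)$ per commuting layer, however few gadgets it contains. Related lower bounds include counting bounds for CNOT circuits [14] and depth bounds for generating all two-body parities [12].

This paper determines the optimal order of the CNOT count between and including these two extremes. Theorem 1 gives an algorithm for every connected architecture, with runtime $O(q^3+nq+kn^2)$. Theorem 2 gives a matching lower bound on a class containing all four architectures studied in [1]. For instance, $q^3$ commuting gadgets with four legs cost $O(q^4)$ CNOTs on a line under either earlier guarantee, whereas the optimal worst-case count is $\Theta(q^{10/3})$.

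The algorithm combines the exchange of groups of qubits [10] with tiling for memory hierarchies, and it uses a parity accumulator as in [15]. The lower bound adapts the partition argument of Hong and Kung [16]. Since a Clifford circuit can spread a qubit over the whole device, we measure memory by rank. Spans are also tracked across cuts in [12]. The main new step is a counting argument over all length scales at once, which loses no logarithm and is uniform in $k$.

## II. Preliminaries

### A. Phase gadgets and layers

**Definition 1.** The Z and X *phase gadgets* with nonempty leg set $S$ are $\exp(-i\alpha Z_S/2)$ and $\exp(-i\alpha X_S/2)$, where $Z_S=\prod_{v\in S}Z_v$ and $X_S=\prod_{v\in S}X_v$. A *ZX polynomial* is a sequence of gadgets. It has $L$ *layers* if exchanges of adjacent commuting gadgets turn it into $L$ consecutive, possibly empty, lists of pairwise commuting gadgets.

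Commutation always refers to the Pauli operators. We identify leg sets with vectors in $\mathbb F_2^q$. A Z gadget and an X gadget anticommute exactly when their vectors have inner product $1$.

Throughout, gadgets have at most $k$ legs, where $2\le k\le q$. Put
$$\Phi(d)=\sum_{i=1}^k\binom di,\qquad \Phi=\Phi(q).$$
For $d\ge k$ we have $(d/k)^k\le\Phi(d)\le(ed/k)^k$.

Let $m=n/L$ be the average layer size. We assume $1\le m\le\Phi$, which loses little because equal gadgets in a layer can be merged. Define the *window size* $W$ by
$$\xi=\Phi/m,\qquad \tau=\xi^{1/(k-1)},\qquad W=\min\{q,\;1+k(\tau-1)\}.\tag{1}$$
The bounds on $\Phi$, together with $\ln\tau\le\tau-1\le\tau\ln\tau$, give
$$\tfrac12\,(q/m)^{1/(k-1)}\le k\tau/q\le e^2\,(q/m)^{1/(k-1)},\tag{2}$$
$$\ln\xi\le k(\tau-1)\le2\tau\ln\xi.\tag{3}$$
For fixed $k$, therefore, $W=\Theta(\min\{q,(q^k/m)^{1/(k-1)}\})$. For $k=q$, we have $W=\Theta(1+q-\log m)$. Here and below, $\log$ has base two.

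### B. Architectures

An architecture is a connected graph $G$ on the $q$ qubits. Let $B(v,R)$ be the ball of radius $R$ around $v$.

**Definition 2.** For $0<s\le q$, let $r(s)$ be the least integer $R\ge1$ such that every ball of radius $R$ has at least $s$ vertices. For $\kappa\ge2$, the architecture is *$\kappa$-homogeneous* if $|B(u,2R)|\le\kappa|B(v,R)|$ for all $u,v$ and all integers $R\ge1$.

Lines, circles, square grids and complete graphs are 16-homogeneous. For $s\ge1$, their values of $r(s)$ have order $s$, $s$, $\sqrt s$ and $1$, respectively. Cubic grids of any fixed dimension $D$ are also homogeneous, with $r(s)=\Theta(s^{1/D})$.

Every architecture satisfies $r(q)=\operatorname{diam}G$ and
$$r(s')\le3\lceil s'/s\rceil\,r(s)\qquad(s\le s'\le q).\tag{4}$$
To see this, put $b=\lceil s'/s\rceil$ and $R=r(s)$. If $B(v,3bR)$ is not the whole graph, there are vertices at distances $0,3R,\dots,3(b-1)R$ from $v$. Their balls of radius $R$ are disjoint and lie in $B(v,3bR)$.

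We use three standard facts.

- **(F1)** A gadget whose legs lie in a subtree with $T$ vertices costs at most $4T$ CNOTs [2], [4]. Indeed, conjugating by at most two CNOTs removes a leg from a leaf, after which that leaf can be discarded.
- **(F2)** A permutation of $s$ qubits at pairwise distance at most $d$ costs at most $6sd$ CNOTs. It is a product of at most $s$ transpositions, each needing at most $2d$ SWAPs.
- **(F3)** The vertices of a connected graph can be listed so that consecutive vertices are at distance at most three [19]. Such a list is obtained by traversing a spanning tree. Hence every architecture simulates a line with constant overhead.

### C. Pauli networks

We use the ordered Pauli networks of Goubault de Brugière and Martiel [8], restricted to $G$.

**Definition 3.** Let $C_0$ be a Clifford unitary, called the *initial frame*. Let $g_1,\dots,g_N$ be two-qubit Clifford gates on edges of $G$, and put $C_t=g_t\cdots g_1C_0$. A Pauli operator $P$ is *exposed* at vertex $v$ and time $t$ if $C_tPC_t^\dagger$ acts only on $v$. The circuit is a *Pauli network of size $N$* for gadgets $P_1,\dots,P_n$ if each $P_i$ is exposed at some time $t_i$, with $t_i\le t_j$ whenever $i<j$ and $P_i,P_j$ anticommute.

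Inserting a single-qubit rotation at each exposure implements the polynomial, up to Clifford unitaries at the two ends. Single-qubit Clifford gates do not affect exposure and can be absorbed into the $g_t$. A network remains valid when gadgets are deleted.

The model allows commutation, merging, SWAP routing and arbitrary changes of Clifford frame. For generic angles, it contains the outputs of [1] and [2]. Our lower bounds charge nothing for the two end Cliffords. In our upper bounds both are the identity, and every two-qubit gate is a CNOT.

## III. Methods

The algorithm has two stages. *Layering* sorts the gadgets into commuting layers. *Synthesis* implements one layer at a time and returns every qubit to its original vertex.

**Theorem 1.** On every connected architecture, a ZX polynomial with $n$ gadgets, $L$ layers and at most $k$ legs per gadget can be synthesized exactly, without ancillas, using
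$$O\big(n\cdot\min\{W,\;k\,r(W)\}\big)$$
CNOTs. The implied constant is absolute. The algorithm is deterministic and runs in time $O(q^3+nq+kn^2)$.

### A. Layering

Give each gadget a level that exceeds by one the largest level of an earlier gadget anticommuting with it. If there is no such gadget, its level is one. Gadgets of equal level commute, and sorting by level exchanges only commuting gadgets.

A gadget of level $\ell$ ends a chain of $\ell$ gadgets in which consecutive members anticommute. Hence no decomposition has fewer layers than there are levels.

We split each layer into its Z part and its X part, and conjugate the X part by Hadamard gates. It remains to synthesize at most $2L$ layers of Z gadgets. We use the same parameters (1) for all of them.

### B. Synthesis

#### 1) Ordering the architecture

**Lemma 1.** For every integer $1\le s\le q$, the vertices can be listed so that any $s$ consecutive vertices are at pairwise distance at most $19\,r(s)$.

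*Proof.* Put $R=r(s)$. Choose a maximal set of centers at pairwise distance greater than $2R$, and assign each vertex to a nearest center. Each resulting cell contains the ball of radius $R$ around its center, so it has at least $s$ vertices. It also lies within distance $2R$ of its center.

Centers of adjacent cells are at distance at most $4R+1\le5R$. List the cells by applying (F3) to their adjacency graph, and list the vertices cell by cell. Any $s$ consecutive vertices lie in at most two consecutive cells, whose centers are at distance at most $15R$. ∎

#### 2) Sweeping bundles

Cut the list of qubits into consecutive *bundles* of $M$ qubits, the last possibly smaller. Algorithm 1 maintains a contiguous *train* of selected bundles immediately to the left of the bundles not yet examined.

```
Algorithm 1: sweep(train, bundles, budget)
  if budget = 0 or bundles is empty:
      synthesize the gadgets assigned to this leaf by (F1)
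      return
  B, rest <- first bundle, remaining bundles
  sweep(train + B, rest, budget - 1)
  move B to the left of the train
  sweep(train, rest, budget)
  move B back
```

Each call restores the positions of all qubits. With initial budget $j$, the leaves of the recursion correspond bijectively to the sets of at most $j$ bundles. We assign each gadget to the set of bundles that contain its legs. The recursion tree is a full binary tree, so there are at most twice as many moves as leaves.

Suppose the bundles contain $\rho\ge jM$ qubits in total. Their number $b$ satisfies $j\le b\le2\rho/M$, and so
$$\#\text{leaves}=\sum_{i=0}^{j}\binom bi\le\Big(\frac{eb}j\Big)^j\le\Big(\frac6M\Big)^j\binom\rho j.\tag{5}$$

#### 3) Sparse layers

Suppose $\tau>2$, so that $W\ge\min\{q,k\tau/2\}$. Choose $M=\lceil12\tau\rceil$ and put $s=\min\{q,kM\}$. Then $s\le13k\tau$ and $s\le26W$. By (4), $r(s)=O(r(W))$.

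Order the architecture by Lemma 1. A gadget supported on $s$ consecutive positions has a connecting tree with $O(k\,r(s))$ vertices. By (F1), it costs $O(k\,r(W))$ CNOTs. If $s=q$, we synthesize every gadget in this way.

Otherwise, we call Algorithm 1 with an empty train and budget $k$. By (5), the number of leaves is at most
$$\frac{\Phi}{(2\tau)^k}=\frac{m}{2^k\tau}.$$
Each move permutes at most $s$ consecutive positions and costs $O(k\tau\,r(s))$ by (F2). The moves therefore cost $O(m\,r(W))$ per layer, and $O(n\,r(W))$ over all layers. Each gadget is synthesized inside a train of at most $s$ positions. The total is $O(nk\,r(W))$.

On a line, we use the natural order and take the train itself as the connecting tree. Each gadget then costs $O(s)$, so the total is $O(nW)$. By (F3), this second bound holds on every connected architecture.

#### 4) Saturated layers

Now suppose $\tau\le2$. Then $W\le k+1$, so it suffices to achieve $O(nW)$ on a line. A train of $k$ bundles may be too long, so we accumulate most legs on one qubit. Put
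$$j=\max\{1,\lceil\log\xi\rceil\}.$$
We have $j\le k-1$, and $j=O(W)$ by (3).

Gadgets supported on the last $12j$ qubits are synthesized directly. For each $a\le q-12j$, we treat the gadgets with first leg $a$ by using qubit $a$ as an accumulator. Start with budget $\beta=k-1$ and with the $\rho=q-a$ qubits to its right unexamined. As long as $\beta>j$ and $\rho>12j$, process the next qubit $u$ as follows.

1. Swap the accumulator past $u$, and recurse with $(\beta,\rho-1)$.
2. Apply a CNOT from $u$ to the accumulator, and recurse with $(\beta-1,\rho-1)$.
3. Undo the CNOT and the swap.

At a stopping point of this recursion, the accumulator holds the parity of $\{a\}\cup T$ for a set $T$ of $k-1-\beta$ examined qubits. Every gadget with first leg $a$ belongs to exactly one stopping point, where its leg set is $\{a\}\cup T\cup U$ with $U$ a set of at most $\beta$ unexamined qubits. There it acts as a Z gadget on the accumulator and $U$.

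If $\rho=12j$, we synthesize these gadgets directly and count the stopping point as one leaf. Otherwise $\beta=j$, and we call Algorithm 1 with $M=12$, budget $j$, and the accumulator as the initial train. In either case, the stopping point produces at most $2^{-j}\binom\rho j$ leaves, using (5) in the second case.

The sets $\{a\}\cup T\cup U$ with $|U|=j$ are distinct over all stopping points, and they have size at most $k$. The total number of leaves is therefore at most $2^{-j}\Phi\le m$.

The combined recursion is a forest of full binary trees. Each node costs $O(j)$ CNOTs, because a move takes at most twelve qubits past $O(j)$ others by adjacent swaps. Each gadget also costs $O(j)$ by (F1). Summing over the layers gives $O(nj)=O(nW)$.

#### 5) Computational cost

Layering takes time $O(kn^2)$. Shortest paths and the vertex orders take $O(q^3)$. Sorting the gadgets into the order of their leaves takes $O(kn\log n)$. The recursions have $O(n)$ nodes in total, and generating their gates takes $O(nq)$. This completes the proof of Theorem 1. ∎

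## IV. Evaluation

We compare the algorithm with the best possible Pauli network. All comparisons are analytical, and we report no numerical experiments.

### A. Optimality

**Theorem 2.** There are constants $c,C>0$ such that, for $q\ge C$ and $n\ge Cq$, some ZX polynomial with at most $n$ gadgets, $L$ layers and at most $k$ legs per gadget requires Pauli networks of size at least

- **(a)** $c\,nW$ on the line and the circle, where $c,C$ are absolute;
- **(b)** $c\,n\,r(W)$ on any given $\kappa$-homogeneous architecture, where $c,C$ depend only on $\kappa$ and $k$.

Both bounds match Theorem 1. We first bound the cost of one random layer, and then show that the costs of successive layers add.

**Definition 4.** A list of $m$ gadgets of one type is *$N$-hard* if

1. any $\lceil2m/5\rceil$ of its entries span a space of dimension greater than $q/2$, and
2. every circuit on $G$, with any initial frame, that exposes at least $m/5$ of its entries has at least $N$ gates.

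Call a distribution on nonempty sets of at most $k$ legs *flat* if each set has probability at most $7/(6\Phi)$. The uniform distribution is flat. So is the uniform distribution on sets of exactly $k$ legs when $k\le q/8$, since then $\binom q{i-1}\le\frac17\binom qi$ for $i\le k$.

**Proposition 1.** For each $\kappa$ there are $c>0$ and an integer $A$ with the following property. Let $q\ge A$, and draw $m\ge Aq$ leg sets independently from a flat distribution. With probability at least $1-2^{-cm}$, the list is

- **(a)** $c\,m\,r(W)$-hard, if $G$ is $\kappa$-homogeneous and $\tau\ge A$;
- **(b)** $c\,m\log\xi$-hard, if $G$ is a line and $\xi\ge A$.

The proof is in the Appendix.

**Lemma 2.** A concatenation of $L$ lists of alternating type, each of length $m$ and $N$-hard, requires Pauli networks of size at least $LN$.

*Proof.* Put $u=\lceil2m/5\rceil$. Let $a_i$ and $b_i$ be the $u$-th smallest and $u$-th largest times assigned to list $i$. At least $m-2u+2\ge m/5$ of its entries are exposed in $[a_i,b_i]$. Taking $C_{a_i}$ as the initial frame gives $b_i-a_i\ge N$.

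Consider the $u$ latest entries of list $i$ and the $u$ earliest entries of list $i+1$. Their spans both have dimension greater than $q/2$, so they are not orthogonal. Some pair of these entries therefore anticommutes, which forces $b_i\le a_{i+1}$. Summing over $i$ proves the claim. ∎

*Proof of Theorem 2.* We first reduce to an integer layer size $m\ge Aq$. If $n/L\ge Aq$, round it down, which does not decrease $W$.

Otherwise, use $\lfloor n/(Aq)\rfloor\le L$ layers of size $Aq$. For this size, (2) gives $k\tau\ge q/(2A)$. If $\tau\ge2$, it follows that $W=\Omega(q)$. If $\tau<2$, then $k=\Omega(q)$ and $\xi\ge(2^k-1)/(Aq)$, so (3) again gives $W=\Omega(q)$. Thus the number of gadgets, $W$ and $r(W)$ decrease by at most constant factors.

If $\tau\ge A$, Proposition 1(a) and Lemma 2 give the bound $\Omega(n\,r(W))$. On the line this is $\Omega(nW)$.

Suppose $\tau<A$. For part (b), $W$ is bounded in terms of $k$ and $\kappa$. We shrink each layer by a bounded factor to size $\lfloor\Phi/A^{k-1}\rfloor$, which is at least $Aq$ for large $q$, and apply the preceding case.

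For part (a), inequality (3) gives $W=O(1+\log\xi)$. If $\xi\ge A$, apply Proposition 1(b) and Lemma 2. If $\xi<A$, first shrink each layer to size $\lfloor\Phi/A\rfloor$.

Finally, a circle folds onto a line with neighbors at distance at most two. Each gate on the circle becomes at most three gates on the line, so the bound transfers. ∎

### B. Comparison with earlier guarantees

Table I lists the worst-case counts for fixed $k$ and $q\le m\le\Phi$.

| Architecture | Steiner trees [2], [4] | Complete networks [10], [11] | Theorems 1 and 2 |
|---|---|---|---|
| Line, circle | $O(nq)$ | $O(nq^k/m)$ | $\Theta\big(n(q^k/m)^{1/(k-1)}\big)$ |
| Square grid | $O(n\sqrt q)$ | $O(nq^k/m)$ | $\Theta\big(n(q^k/m)^{1/(2k-2)}\big)$ |
| Fully connected | $O(n)$ | $O(nq^k/m)$ | $\Theta(n)$ |

*Table I. CNOT counts for $n\ge Cq$ gadgets in layers of average size $m$.*

On a line with $m=q^{k-1}$, the gain over the better earlier guarantee is a factor of order $q^{1-1/(k-1)}$. Without any bound on the number of legs, the optimal count on a line is $\Theta(n(1+q-\log m))$.

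In the remaining subsections, $k$ and $\kappa$ are fixed, $G$ is $\kappa$-homogeneous, and $C$ is a sufficiently large constant. "With high probability" means with probability $1-2^{-\Omega(q)}$.

### C. Evaluation for random circuits

**Corollary 1.** Draw $n$ Z gadgets independently, each with $k$ uniformly random legs, where $Cq\le n\le\Phi$. With high probability, the optimal network has size $\Theta(n\,r(W))$, where $W$ is computed with $m=n$. With high probability, every network that keeps the listed order has size $\Omega(n\operatorname{diam}G)$.

*Proof.* The first claim follows from Theorem 1 and Proposition 1(a), applied to the first $\lfloor\Phi/A^{k-1}\rfloor$ gadgets if $\tau<A$.

For the second, cut the list into blocks of length $Aq$. By (2), (4) and Proposition 1(a), each block is $\Omega(q\operatorname{diam}G)$-hard with high probability. By Markov's inequality, at least half of the blocks are hard with high probability. An order-preserving network treats these blocks in successive time intervals, so their costs add. ∎

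PauliOpt's conjugation keeps the order of the gadgets. So do the optimization and splitting steps of [1], although its merging and regrouping steps need not. For $n\ge q^{1+\varepsilon}$ on a line or grid, our algorithm beats every order-preserving method by a polynomial factor.

Random mixing of the two types removes this advantage.

**Corollary 2.** Fix $\eta>0$. Draw $n\ge Cq/\eta$ gadgets independently. Each is a Z gadget with $k$ uniformly random legs with probability $\eta$, such an X gadget with probability $\eta$, and otherwise any gadget with at most $k$ legs. With high probability, the optimal network has size $\Theta(n\operatorname{diam}G)$.

*Proof.* The upper bound is (F1). Cut the list into stretches of length $\lceil2Aq/\eta\rceil$. From these stretches, alternately keep the first $Aq$ gadgets of the first kind and of the second kind.

By a Chernoff bound and Proposition 1(a), each stretch yields an $\Omega(q\operatorname{diam}G)$-hard list with high probability. Group consecutive stretches into pairs, and delete every pair containing a failure. By Markov's inequality, at least half of the pairs remain with high probability. Now apply Lemma 2. ∎

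Thus, on this model of the random benchmarks in [1] and [2], no Pauli network saves more than a constant factor over synthesizing each gadget separately.

### D. Evaluation for MaxCut

A QAOA circuit repeats a layer of Z gadgets, one per hyperedge, followed by an X rotation on every qubit. MaxCut is the case $k=2$.

**Corollary 3.** Take $p$ rounds on a uniformly random $k$-uniform hypergraph with $E\ge Cq$ hyperedges. With high probability, for every $p$, the optimal network has size $\Theta(pE\,r(W))$, where $W$ is computed with $m=E$.

*Proof.* Theorem 1 applies with $n=p(E+q)$ and $L=2p$.

For the lower bound, draw $\min\{E,\lfloor\Phi/A^{k-1}\rfloor\}$ independent uniform $k$-sets. Extend the distinct ones uniformly to $E$ hyperedges. The resulting hypergraph is uniform, and the drawn list is $\Omega(E\,r(W))$-hard with high probability. In each round, give every entry the time of its hyperedge.

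We follow the proof of Lemma 2. The latest entries of one round and the earliest entries of the next each touch more than $q/2$ qubits. Some pair therefore shares a qubit. The intervening X rotation on that qubit anticommutes with both, so again $b_i\le a_{i+1}$. ∎

For MaxCut this gives $\Theta(pq^2)$ on a line and $\Theta(pq\sqrt E)$ on a square grid. The scaling reported in [13] for sparse random graphs on a grid is $E\sqrt q$ per round.

## V. Conclusion

Partitioning the qubits gives an architecture-aware synthesis algorithm whose CNOT count is governed by one window size. The count is optimal up to an absolute constant on the line and the circle. For a bounded number of legs, it is optimal up to a constant on every homogeneous architecture.

The results are asymptotic, and we have not optimized the constants. We claim no improvement at the small sizes tested in [1], or in the constant factor for randomly mixed polynomials. The lower bounds concern ancilla-free Pauli networks, so they do not cover measurements, identities between special angles, or general unitary resynthesis. The optimal dependence on a growing number of legs on grids remains open, as does the corresponding question for depth.

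## Appendix: Proof of Proposition 1

The constant $A$ is taken sufficiently large in terms of $\kappa$.

### A. Spanning

A subspace $U\subseteq\mathbb F_2^q$ of dimension $d$ projects injectively onto some $d$ coordinates. It therefore contains at most $\Phi(d)$ nonzero vectors of weight at most $k$. For a vector $v$ drawn from a flat distribution,
$$\Pr[v\in U]\le\frac{7\,\Phi(d)}{6\,\Phi}.\tag{6}$$
Since $\binom{\lfloor q/2\rfloor}i\le2^{-i}\binom qi$, we have $\Phi(\lfloor q/2\rfloor)\le(\Phi+q)/4$. Also $\Phi\ge q(q+1)/2$. Hence (6) is at most $1/3$ when $d\le q/2$ and $q\ge13$.

If condition 1 of Definition 4 fails, some set of at most $q/2$ entries spans at least $2m/5-q/2\ge0.39m$ other entries. By Hoeffding's inequality and a union bound, this has probability at most
$$(2em/q)^{q/2}\,e^{-m/200}=2^{-\Omega(m)}.$$
It remains to prove condition 2.

### B. Reuse ranks of a random list

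For a sequence $v_1,\dots,v_s$, define the *reuse rank* $d_j$ as the least rank of a suffix of $v_1,\dots,v_{j-1}$ whose span contains $v_j$. Put $d_j=q$ if there is no such suffix. This is a linear-algebraic version of the stack distance of [17]. For an integer $w\ge1$, let
$$\Lambda_w=\sum_{\ell\ge0}\#\{j:d_j>2^\ell w\}.$$

**Lemma 3.** Let $k\le w\le10^{-4}k\tau$, and let $s\le m$ be a positive multiple of $w$. With probability at least $1-2^{-s}$, every sequence of $s$ entries of the random list, taken at distinct indices and in any order, has $\Lambda_w>s$.

*Proof.* Suppose some sequence has $\Lambda_w\le s$. Cut it into chunks of length $w$, and permute each chunk arbitrarily. We claim that every resulting sequence has $\Lambda_{3w}\le s$.

Fix a threshold $d=2^\ell w<q$ and a chunk $K$. In the original order, take the longest suffix before $K$ of rank at most $d$, and let $U$ be its span. Every entry of $K$ with $d_j\le d$ lies in the span of $U$ and the earlier entries of $K$. Thus the rank $f$ of $K$ modulo $U$ satisfies
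$$f\le\#\{j\in K:d_j>d\}.$$

Extend the suffix backwards to a chunk boundary. The extended suffix has rank at most $d+w$, its span contains $U$, and its entries are unchanged by the permutations. In any order of $K$, all but $f$ entries lie in the span of $U$ and the earlier entries of $K$. Their new reuse ranks are at most $d+2w\le3d$. Summing over chunks and thresholds proves the claim.

Let $Y$ count the sequences of $s$ distinct indices with $\Lambda_{3w}\le s$. We have shown that failure of the conclusion implies
$$Y\ge(w!)^{s/w}\ge(w/e)^s.$$

For each sequence counted by $Y$, there are integers $\lambda_j\ge0$ with $\sum_j\lambda_j\le s$ and $d_j\le3w2^{\lambda_j}$. There are at most $m^s$ index sequences and at most $4^s$ choices of $(\lambda_j)$. Fix both. Then
$$\Pr\big[d_j\le3w2^{\lambda_j}\mid v_1,\dots,v_{j-1}\big]\le\frac2\Phi\Big(\frac{3ew2^{\lambda_j}}k\Big)^k.$$
If $3w2^{\lambda_j}<q$, this follows from (6), applied to the span of the longest suffix of rank at most $3w2^{\lambda_j}$. Otherwise the right-hand side is at least one.

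Multiplying these bounds and using $m/\Phi=\tau^{1-k}$ gives
$$\mathbb E\,Y\le\big(8\,(6ew/k)^k\,\tau^{1-k}\big)^s.$$
By Markov's inequality, the failure probability is at most
$$\left(\frac{48e^2}{k}\Big(\frac{6ew}{k\tau}\Big)^{k-1}\right)^s\le\big(144e^3\cdot10^{-4}\big)^s\le2^{-s}.\qquad∎$$

### C. Reuse ranks of a short circuit

We next show that the gadgets exposed by a short circuit can be ordered with small reuse ranks. The first step is the standard partition of a doubling metric by balls of random radius; see [18].

**Lemma 4.** Let $G$ be $\kappa$-homogeneous, and let $r(\sigma)\ge2$. Given $N$ gates on edges of $G$, there is a partition of the vertices into cells of size at most $\kappa^2\sigma$ such that at most $2\kappa^2N/r(\sigma)$ gates join different cells.

*Proof.* Put $R=r(\sigma)-1$. Some ball of radius $R$ has fewer than $\sigma$ vertices. Hence every ball of radius $4R$ has fewer than $\kappa^2\sigma$.

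List a maximal set of centers at pairwise distance greater than $2R$. Choose $R'$ uniformly from $\{2R,\dots,3R-1\}$, and assign each vertex to the first center within distance $R'$. The cells have the required size.

An edge $uv$ is cut only if some center has exactly one of $u,v$ within distance $R'$. For a given center, this has probability at most $1/R$. Only centers within distance $3R$ of $u$ matter. Their balls of radius $R$ are disjoint and lie in $B(u,4R)$, so there are at most $\kappa^2$ of them. The expected number of cut gates is therefore at most $\kappa^2N/R\le2\kappa^2N/r(\sigma)$. ∎

**Lemma 5.** Let $G$ be $\kappa$-homogeneous, let $w<q$, and suppose that $\sigma=w/(4\kappa^2)$ satisfies $r(\sigma)\ge2$. Put $h=\lceil\log(q/w)\rceil$. Any list of gadgets of one type exposed by a circuit with $N$ gates can be ordered so that
$$\Lambda_w\le4hq+O_\kappa\big(N/r(\sigma)\big).$$

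*Proof.* Homogeneity gives $r(\kappa x)-1\ge2(r(x)-1)$ whenever $\kappa x\le q$. With $\gamma=1/\log\kappa$, it follows that
$$r(2^\ell\sigma)\ge2^{\gamma\ell}r(\sigma)/4\qquad(0\le\ell<h).$$
Apply Lemma 4 at each size $2^\ell\sigma$. Let $\mathcal Q_\ell$ be the common refinement of the partitions at levels $\ell,\dots,h-1$. Its cells have size at most $2^\ell w/4$. By summing a geometric series, the number of gates that it cuts is
$$N_\ell=O_\kappa\big(2^{-\gamma\ell}N/r(\sigma)\big).$$

We now form nested partitions of the pairs (vertex, time) into *boxes* $S\times I$, where $I$ is an interval. At level $h$ there is a single box. Say that a gate *crosses* $S$ if exactly one of its qubits lies in $S$.

To obtain level $\ell$, split each box of level $\ell+1$ into the cells $S$ of $\mathcal Q_\ell$. Then cut each time interval into pieces containing at most $|S|$ gates crossing $S$. An interval with $g$ such gates needs at most $1+g/|S|$ pieces.

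Let $\mu_\ell$ be the sum of $|S|$ over the boxes of level $\ell$. Each cut gate crosses two cells, so
$$\mu_h=q,\qquad\mu_\ell\le\mu_{\ell+1}+2N_\ell.\tag{7}$$

View Pauli operators modulo phases as vectors in $\mathbb F_2^{2q}$. Let $F_t(S)$ be the space of those $P$ for which $C_tPC_t^\dagger$ is supported in $S$. It has dimension $2|S|$, and a gate that does not cross $S$ leaves it unchanged. If gate $t$ crosses $S$ and its outer qubit is $v$, then
$$F_t(S)\subseteq F_{t-1}(S)+F_{t-1}(\{v\}).$$
Each crossing gate thus adds at most two dimensions to the sum of these spaces over time. The gadgets exposed in a box $S\times I$ of level $\ell<h$ consequently have rank at most $4|S|\le2^\ell w$.

Choose one exposure for each entry. Since the partitions are nested, we can order the entries so that those in any box are consecutive. An entry spanned by earlier entries in its level-$\ell$ box has reuse rank at most $2^\ell w$. The number of other entries in that box is at most $4|S|$. Hence at most $4\mu_\ell$ entries have reuse rank above $2^\ell w$, and none do for $\ell\ge h$. By (7),
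$$\Lambda_w\le4\sum_{\ell<h}\mu_\ell\le4hq+8\sum_{\ell<h}(\ell+1)N_\ell=4hq+O_\kappa\big(N/r(\sigma)\big).\qquad∎$$

### D. Proof of part (a)

Put $w=\lfloor10^{-4}k\tau\rfloor$ and $\sigma=w/(4\kappa^2)$. By $\tau\ge A$ and (2), we have $k\le w<q$. Since $W\le k\tau$, inequality (4) gives $r(W)=O_\kappa(r(\sigma))$.

First suppose $r(\sigma)\ge2$. Let $s$ be the largest multiple of $w$ not exceeding $m/5$, so that $s\ge m/10$. Inequality (2) gives $h\le\log(m/q)+O(1)$, and hence $4hq\le m/20$. On the event of Lemma 3, Lemma 5 shows that every circuit exposing $s$ entries satisfies
$$m/10\le s<m/20+O_\kappa\big(N/r(\sigma)\big).$$
Thus $N=\Omega_\kappa(m\,r(W))$.

Now suppose $r(\sigma)=1$. It suffices to show $N=\Omega(m)$. Conditional on the earlier entries, an entry repeats one of them with probability at most $2m/\Phi=2/\xi\le2/A$. The probability of at least $m/10$ repeats is therefore at most $2^m(2/A)^{m/10}\le2^{-m}$.

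Outside this event, any $m/5$ entries include at least $m/10$ distinct operators. A circuit exposes $3q$ nontrivial Pauli operators at time zero and at most six new ones after each gate. Hence $3q+6N\ge m/10$. ∎

### E. Proof of part (b)

We count circuits up to commutation, as in [14]. Put $N=\lfloor10^{-3}m\log\xi\rfloor$ and $s=\lceil m/5\rceil$. Shorter circuits can be padded with identity gates.

Call a nontrivial Pauli operator a *slot* of a circuit if it is exposed when $C_0$ is the identity. There are at most $3q+6N$ slots. Exchanging consecutive gates on disjoint qubits does not change the set of slots.

Let gate $t$ act on qubits $i_t$ and $i_t+1$. In the lexicographically least equivalent order, $i_{t+1}\ge i_t-1$. The sequence $i_t+t$ is then nondecreasing, which leaves at most $2^{q+2N}$ choices of positions. Each gate has $720$ possible actions on Pauli operators modulo phases. There are therefore at most $2^{q+12N}$ sets of slots.

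Suppose a circuit with some initial frame exposes $s$ entries. Conjugation by that frame is an invertible linear map sending these entries to slots. Fix the set of slots, the $s$ indices, and the slot assigned to each index. The assigned slots have rank at most $2q$. Hence at least $s-2q$ entries must equal prescribed sums of the remaining entries, whatever the frame is. This has probability at most $(2/\Phi)^{s-2q}$.

By a union bound, the failure probability is at most
$$2^{q+12N+m}\Big(\frac{2(3q+6N)}\Phi\Big)^s\Phi^{2q}\le4^m\,\xi^{0.012m}\Big(\frac{1+\log\xi}{\xi}\Big)^{m/5}(m\xi)^{2q}.\tag{8}$$

We claim that $(m\xi)^{2q}\le\xi^{0.01m}$. Since $m\ge Aq$, we have $\xi^{2q}\le\xi^{m/200}$. If $m\ge q^{3/2}$, then $2q\log m\le m/200$ for large $q$. If $m<q^{3/2}$, then $\xi\ge\sqrt q/2$, so $m\le\xi^4$. In both cases $m^{2q}\le\xi^{m/200}$, which proves the claim.

Consequently, (8) is at most $2^{-m}$ for $\xi\ge A$. ∎
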